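\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\SO}{{\rm SO}}

\title{Betti numbers of random polygon spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farber and Kappeler proved that the expected $p$-th Betti number of the
space of planar $n$-gons with random side lengths is exponentially close to
$\binom{n-1}{p}$. We give a short, self-contained proof of their theorem
which needs neither a formula for the Betti numbers of polygon spaces nor
Morse theory. An explicit deformation of non-closed chains bounds the error
by the number of sets of $p+1$ or $p+2$ sides which make up more than half
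of the perimeter. The expectation of this number is estimated using only
the volume of a standard simplex.
\end{abstract}

\section{Introduction}

The topology of the configuration space of a linkage depends in a
complicated way on the lengths of its bars. When the bars are numerous and
their lengths are random, the low-dimensional Betti numbers are nevertheless
very nearly those of a torus. This note gives an elementary explanation of
that fact.

Let $\ell=(l_1,\dots,l_n)$ be a vector of positive lengths, let
$T^n=(S^1)^n\subset\C^n$, and put $S(u)=\sum_i l_iu_i$ for $u\in T^n$. The
shapes of closed planar polygons with these side lengths form the
\emph{polygon space}
\[
M_\ell=\{u\in T^n;\ S(u)=0\}/\SO(2),
\]
where $\SO(2)$ rotates all the $u_i$ simultaneously. One calls $\ell$
\emph{generic} if none of the sums $\pm l_1\pm\dots\pm l_n$ vanishes. In that
case no closed polygon lies on a line, so $0$ is a regular value of $S$ and
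$M_\ell$ is a closed manifold, possibly empty. Its diffeomorphism type is
locally constant on the set of generic vectors, by Ehresmann's fibration
theorem.

Following \cite{FK}, we draw $\ell$ from one of two probability measures:
\begin{enumerate}
\item[(a)] $\mu_a$, uniform on the simplex
$\Delta^{n-1}=\{l_i\ge0,\ \sum_i l_i=1\}$;
\item[(b)] $\mu_b$, uniform on the cube $[0,1]^n$.
\end{enumerate}
In both cases $\ell$ is almost surely positive and generic, and the
\emph{average Betti number} is $b_p(n,\mu)=\int b_p(M_\ell)\,d\mu$. The
result to be proved is the main theorem of \cite{FK}.

\begin{Theorem}[Farber and Kappeler]\label{main}
Let $\mu=\mu_a$ or $\mu=\mu_b$, and fix $p\ge0$. There are constants $C>0$
and $0<a<1$ such that, for all $n$,
\[
\left|\,b_p(n,\mu)-\binom{n-1}{p}\right|<Ca^n .
\]
\end{Theorem}

The proof below allows every $a\in(1/2,1)$ for $\mu_a$ and every
$a\in(0,1)$ for $\mu_b$.

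The original argument orders the lengths and analyses exact formulae for
volumes of truncated simplices. The simplest earlier proof known to us is
Farber's \cite{F}; see also \cite[\S1.11]{Fbook}. It isolates a region of
$\Delta^{n-1}$ on which $b_p(M_\ell)$ is constant, estimates its complement
by a spline formula for the volume of a frustum, and treats the cube by
bounding the density of its radial projection. Dombry and Mazza \cite{DM}
use stopping times and large deviations instead. The papers \cite{F,DM}
also cover other measures and spatial polygons, which are not considered
here. All three arguments start from the exact computation of
$b_p(M_\ell)$ by Farber and Sch\"utz \cite{FS}, which extends work of
Walker \cite{Wa}. That computation uses Morse theory on manifolds with an
involution to construct a homology basis, and then intersection numbers to
find the rank of an inclusion map.

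We replace the whole computation by one homotopy (Lemma \ref{complement}):
turn a non-closed chain so that it points to the left, and then swing every
bar towards the left. The resulting inequality for $b_p(M_\ell)$ can be
integrated directly. The only tools from algebraic topology are cellular
homology, the exact sequence of a pair, and duality.

Several ideas are borrowed. Passing by duality to the complement of $M_\ell$
in a torus, and the subtori which carry the homology of this complement,
come from \cite{FS}; see also \cite{FHS}. Controlling the error by small
sets of bars which outweigh the remaining ones is the idea of \cite{F}. The
complex $K$ below is a polyhedral product, and coordinatewise deformations
onto such complexes are familiar in toric topology \cite[Chapter 4]{BP}. Our
contribution is the direct route to Proposition \ref{reduction} through
such a deformation, and the observation that two inclusions of sets suffice
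for the volume estimates.

\section{Reduction to counting long subsets}

This section compares $b_p(M_\ell)$ with $\binom{n-1}{p}$ for a fixed
generic vector $\ell$.

A subset $J\subset\{1,\dots,n\}$ is \emph{long} if
$\sum_{i\in J}l_i>\sum_{i\notin J}l_i$, and \emph{short} if its complement
is long. By genericity, every subset is one or the other. Let
$N_k=N_k(\ell)$ be the number of long subsets with $k$ elements.

\begin{Proposition}\label{reduction}
For generic $\ell$ and every $p\ge0$,
\[
-N_{p+1}\ \le\ b_p(M_\ell)-\binom{n-1}{p}\ \le\ N_{p+2}.
\]
\end{Proposition}

The manifold $M_\ell$ lies in the $(n-1)$-dimensional torus $W=T^n/\SO(2)$.
We first bound the Betti numbers of the complement $U=W-M_\ell$, the space
of shapes of non-closed chains.

\begin{Lemma}\label{complement}
For every $k\ge0$ one has $b_{n-k}(U)\le N_k$.
\end{Lemma}

\begin{proof}
The standard cell decomposition of $T^n$ has, for each subset $J$, one cell
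\[
e_J=\{u\in T^n;\ u_i\ne-1\text{ exactly when }i\in J\}
\]
of dimension $|J|$. Subsets of short sets are short, so the cells $e_J$ with
$J$ short form a subcomplex $K$. It has $N_k$ cells of dimension $n-k$.
Since $\re S<0$ on $K$, the projection $T^n\to W$ maps $K$ into $U$. It is
enough to show that the identity of $U$ is homotopic to a composite
$U\to K\to U$, for then $H_{n-k}(K)\to H_{n-k}(U)$ is onto.

Each $x\in U$ has a unique representative $u\in T^n$ for which $S(u)$ is a
negative real number, and $u$ depends continuously on $x$. Let
$\theta_i\in[-\pi,\pi]$ be the argument of $u_i$. For $c\ge1$, define
$u^{(c)}\in T^n$ by replacing each $\theta_i$ with $c\theta_i$, truncated to
the interval $[-\pi,\pi]$. The two choices $\theta_i=\pm\pi$ give the same
point, so $u^{(c)}$ is well defined and continuous in $(x,c)$. No
$|\theta_i|$ decreases, hence no $\cos\theta_i$ increases, and
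\[
\re S(u^{(c)})\le\re S(u)<0 .
\]
Thus the maps $x\mapsto[u^{(c)}]$ form a homotopy within $U$, which starts
at the identity when $c=1$.

Choose $\delta\in(0,\pi/2)$ so small that
$\cos\delta\cdot\sum_{i\in J}l_i>\sum_{i\notin J}l_i$ for every long $J$,
and stop the homotopy at $c=\pi/\delta$. Then $u^{(c)}$ lies in the cell
$e_J$ with $J=\{i;\ |\theta_i|<\delta\}$. This set cannot be long, because
\[
\cos\delta\cdot\sum_{i\in J}l_i-\sum_{i\notin J}l_i
\ \le\ \sum_{i=1}^n l_i\cos\theta_i\ =\ \re S(u)\ <\ 0 .
\]
So $J$ is short and $u^{(c)}\in K$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
For a compact submanifold $M$ of a closed orientable $d$-manifold $W$,
Poincar\'e--Alexander--Lefschetz duality gives
$H^p(M)\cong H_{d-p}(W,W-M)$; see \cite[\S3.3]{Ha}. With $j=n-1-p$, the
exact sequence of the pair $(W,U)$ therefore reads
\[
H_j(U)\to H_j(W)\to H^p(M_\ell)\to H_{j-1}(U).
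\]
The middle groups have ranks $\binom{n-1}{p}$ and $b_p(M_\ell)$. By Lemma
\ref{complement}, the first group has rank at most $N_{p+1}$ and the last
has rank at most $N_{p+2}$. Both inequalities follow.
\end{proof}

\section{Long subsets and volumes}

We now show that a given small set of bars is very unlikely to be long.
Recall that the simplex
$D^m(t)=\{x\in\R^m;\ x_i\ge0,\ \sum_i x_i\le t\}$ has volume $t^m/m!$.

\begin{Proposition}\label{volumes}
If $J\subset\{1,\dots,n\}$ has $k\ge1$ elements, then
\[
\mu_a(J\text{ is long})\le\binom nk\,2^{k-n},
\qquad
\mu_b(J\text{ is long})\le\frac{k^{n-k}}{(n-k)!}.
\]
\end{Proposition}

\begin{proof}
List the coordinates belonging to $J$ first. The vectors for which $J$ is
long form a cone, and $D^n(1)$ is the pyramid over $\Delta^{n-1}$ with apex
$0$. Hence $\mu_a(J\text{ is long})$ is the proportion of $D^n(1)$ occupied
by this cone. If $\ell\in D^n(1)$ and $J$ is long, then
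$\sum_{i\notin J}l_i<1/2$, so
\[
\ell\in D^k(1)\times D^{n-k}(1/2).
\]
Dividing the volume of this product by $1/n!$ gives the first bound.

If $\ell\in[0,1]^n$ and $J$ is long, then $\sum_{i\notin J}l_i<k$, so
\[
\ell\in[0,1]^k\times D^{n-k}(k).
\]
The volume of this product is the second bound.
\end{proof}

\section{Proof of Theorem \ref{main}}

Integrating the inequalities of Proposition \ref{reduction} gives, for
every $n$,
\[
\left|\,b_p(n,\mu)-\binom{n-1}{p}\right|
\ \le\ \int N_{p+1}\,d\mu+\int N_{p+2}\,d\mu .
\]
Let $k$ be $p+1$ or $p+2$. For $n<k$ we have $N_k=0$. For $n\ge k$, summing
the bounds of Proposition \ref{volumes} over the $\binom nk\le n^k$ subsets
with $k$ elements yields
\[
\int N_k\,d\mu_a\le n^{2k}\,2^{k-n},
\qquad
\int N_k\,d\mu_b\le\frac{n^k\,k^{n-k}}{(n-k)!}.
\]
Since $k$ is fixed, the first expression is at most a constant times $a^n$
for any $a>1/2$, and the second is at most a constant times $a^n$ for any
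$a>0$. This proves the theorem for both measures.\qed

\end{document}
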